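# Hexatic criticality of a dilute dislocation gas near an isostructural critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional crystal coupled to an Ising order parameter, near its isostructural critical point, when dislocations are present at a small density $n$. The nonlinearity of the order parameter is kept to all orders, and every dislocation configuration is summed over. For periodic samples whose size is any fixed multiple of $1/n$, we prove that as $n\to0$ the density converges to the continuum $\phi^4$ field and the bond angle to an independent free field. This derives the hexatic free energy, with all its coefficients, from that of the crystal. The square-gradient coefficient of the relative density is one quarter of the Frank constant, and no modulated hexatic appears. The critical point of the limiting theory lies at a negative effective Young's modulus of order $n\ln(1/n)$, inside a nonclassical region of width proportional to $n$.

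## I. Introduction

A liquid-vapor critical point and a critical point between two solids of equal symmetry both have a scalar order parameter, but they behave differently. In a solid, a density wave necessarily involves shear. The uniform dilatation therefore softens before any bulk wave does, and a perfect crystal has classical exponents [1–3]. The soft modes of such defect-free instabilities have recently been analyzed in terms of conformal transformations [4].

In two dimensions the crystal does not remain perfect. Bladon and Frenkel [5] found in simulations that the elastic constants cross the threshold for dislocation unbinding [6,7] before the critical point is reached. Chou and Nelson [8] explained this by coupling an Ising field to the dilatation. They obtained an effective Young's modulus $\bar K$ that vanishes at the critical point, and hence a pocket of hexatic phase around it.

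That calculation does not determine what happens at the center of the pocket. It is quadratic in the order parameter fluctuations, and when $\bar K\to0$ the omitted terms become the leading interactions between dislocations. Reference [8] treats this region with a separate, phenomenological hexatic free energy, which allows either Ising behavior or a modulated phase. The position of the critical point, the size of the Ising region and the choice between these alternatives were left open. We know of no later work that settles them.

In this paper we solve the problem in the limit of large core energy. Let $n$ be the dislocation density and $b$ the length of the Burgers vector. We show that on lengths of order $1/n$ the system is described exactly by

$$
{\cal H}_{hex}=\int d^2x\left[\frac{K_A}{2}|\nabla\theta|^2+\frac{K_A}{2}|\nabla\psi|^2+\frac{\bar K+\tau_0/K_A}{2}\psi^2+\frac{u}{4!}\psi^4\right],\qquad K_A=\frac{2}{nb^2}. \tag{1.1}
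$$

Here $\theta$ is the bond angle, $\psi$ is half the relative density deviation, and wavevectors are cut off at $|q|=1$. The constants $u>0$ and $\tau_0$ are defined below in terms of the crystal with at most one dislocation. The precise statement is Eq. (5.5).

The description of a hexatic as a crystal containing a dislocation gas, with $K_A\sim1/n$, goes back to Refs. [7,9], where the gas is treated in a Gaussian approximation. Continuum $\phi^4$ limits, with logarithmic shifts of the critical parameter, are known for Kac–Ising models [10] and for the Bose gas [11]. The representation of field theories as limits of classical particle gases was proposed in Ref. [12]. The additional difficulty here is that each core is strongly nonlinear. The cores contribute an energy of order $1/n$, while the critical behavior depends on a remainder of order one.

Section II defines the model and eliminates the phonons. Section III establishes the locality and convexity of the resulting functional, and Section IV applies these properties to one dislocation. In Section V we state and prove the limit for many dislocations, using estimates derived in the Appendices. Section VI gives the physical consequences and the limitations of the result.

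## II. Free Energy Model

We place the model of Ref. [8] on a triangular lattice and represent the order parameter by spins $\varphi_x=\pm1$. Energies are in units of $k_BT$, the unit cell has unit area, and the sample is a periodic rhombus of $A$ sites. With $e=e_{ii}$,

$$
{\cal H}=\sum_x\left[\mu e_{ij}^2+\frac\lambda2e^2+g\varphi e-h\varphi\right]-J\sum_{\langle xy\rangle}\varphi_x\varphi_y+E_cN. \tag{2.1}
$$

We take $\mu$, $B=\mu+\lambda$ and $g$ positive. The $N$ dislocations form a grand canonical gas. Each occupies a site $x_i$ and carries one of the six elementary Burgers vectors $\vec b_i$. Their density has Fourier transform $\hat b(q)=\varrho(q)\sum_i\vec b_ie^{-iq\cdot x_i}$. The core form factor $\varrho$ is smooth and radial, equals one for $|q|\le1$, and vanishes for $|q|\ge2$. As in Ref. [8], the three uniform strains fluctuate freely. The total Burgers vector is unconstrained and is compensated by a uniform background.

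For $q\ne0$, resolve the strain along ($L$) and across ($T$) the wavevector. The components $e_{LL}$ and $e_{LT}$ are the two phonon amplitudes. The compatibility condition gives $e_{TT}=-\psi_d$ and $\theta=e_{LT}+\theta_d$, where

$$
\hat\psi_d(q)=\frac{i\,q\times\hat b(q)}{q^2},\qquad \hat\theta_d(q)=\frac{i\,q\cdot\hat b(q)}{q^2}. \tag{2.2}
$$

At $q=0$ we write the free shear strain $e_{11}-e_{22}$ as $e+2\psi_0$. With $\psi=\psi_0+\psi_d$, the strain-dependent energy density becomes

$$
\tfrac B2e^2+g\varphi e+\tfrac\mu2(e+2\psi)^2+2\mu e_{LT}^2 .
$$

Thus $e_{LT}$ is independent white noise, and

$$
-e=\frac{g\varphi+2\mu\psi}{\mu+B}+\text{independent white noise}. \tag{2.3}
$$

Integration over $e$ leaves the density $\frac K2\psi^2-G\varphi\psi$, where $K=4\mu B/(\mu+B)$ and $G=2\mu g/(\mu+B)$.

Let $\langle\cdot\rangle_0$ be the average in the rigid zero-field Ising model, and let $\chi$ be its susceptibility. We use $(\cdot,\cdot)$ and $\|\cdot\|$ for the lattice scalar product and norm. At $h=0$, the sum over spins gives exactly

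$$
{\cal H}_{eff}=\frac{\bar K}2\|\psi\|^2+W[\psi]+E_cN, \tag{2.4}
$$

$$
\bar K=K-G^2\chi,\qquad W[\psi]=\frac{G^2\chi}{2}\|\psi\|^2-\ln\left\langle e^{G(\psi,\varphi)}\right\rangle_0 . \tag{2.5}
$$

In the Gaussian approximation of Ref. [8], $\chi^{-1}=r-g^2/(\mu+B)$ and $\bar K$ is the modulus found there. A field $h_x$ replaces $\psi$ by $\psi+h/G$ in (2.4) and adds

$$
-\frac{2B}{g}(h,\psi)-\frac{K}{2G^2}\|h\|^2 . \tag{2.6}
$$

Since $\chi$ is finite when $\bar K=0$, the rigid Ising model is then strictly disordered. We work in a small neighborhood of such a point, with $0\le J<J_c$. The letters $C$ and $c$ denote positive constants that are uniform in this neighborhood.

## III. The Defect-Free Crystal

Let $m_x$ and $\Gamma_{xy}[\psi]$ be the mean and covariance of the spins in the field $G\psi$. For every $\psi$,

$$
0\le\Gamma_{xy}[\psi]\le\Gamma_{xy}[0]\le Ce^{-c|x-y|}. \tag{3.1}
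$$

The first inequality is that of Fortuin, Kasteleyn and Ginibre (FKG) [13]. The second, which holds for fields of arbitrary sign, is Corollary 1.3 of Ding, Song and Sun [14]. The third holds throughout the disordered phase [15].

For a set $I$ of sites, the functions $\sum_I\varphi_x\pm\prod_I\varphi_x$ are increasing. By FKG, the covariance of two spin products is therefore bounded by a sum of pair covariances [16]. Any $m$ points split into two groups separated by at least $1/(m-1)$ of their diameter, and a cumulant vanishes when moments factorize between two groups. Writing derivatives of $W$ as subscripts, we obtain, uniformly in $\psi$,

$$
|W_{x_1\dots x_m}[\psi]|\le Ce^{-c\,{\rm diam}(x_1,\dots,x_m)},\qquad 2\le m\le5. \tag{3.2}
$$

The Hessian $D^2W=G^2(\chi-\Gamma)$ can be written as

$$
D^2W(\zeta,\zeta')=\sum_xa_x\zeta_x\zeta'_x+\frac{G^2}2\sum_{x,y}\Gamma_{xy}(\zeta_x-\zeta_y)(\zeta'_x-\zeta'_y), \tag{3.3}
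$$

where $a_x[\psi]=\sum_yW_{xy}[\psi]=G^2\sum_y(\Gamma_{xy}[0]-\Gamma_{xy}[\psi])$. Every term of this sum is nonnegative, and the term $y=x$ gives $a_x\ge G^2m_x^2$. In particular, $0\le D^2W\le G^2\chi$.

We need a quantitative form of this convexity. Along the path $\eta+t\zeta$ we have $\dot m=G\chi\zeta-G^{-1}D^2W\zeta$. It follows that

$$
D^2W(\zeta,\zeta)\ge c\sum_x\left[m_x^2\zeta_x^2+(\dot m_x-G\chi\zeta_x)^2\right].
$$

For any function $m(t)$ and constant $\nu$, integration against a fixed bump function shows that $\int_0^{1/2}[m^2+(\dot m-\nu)^2]\,dt\ge c\nu^2$. Taylor's formula then gives

$$
W[\eta+\zeta]\ge W[\eta]+\sum_xW_x[\eta]\zeta_x+c\sum_x\min(\zeta_x^2,\zeta_x^4). \tag{3.4}
$$

Without dislocations $\psi$ is uniform, and the free energy per site is $\bar K\psi_0^2/2+u\psi_0^4/4!+O(|\psi_0|^5)$, with

$$
u=\sum_{y,y',y''}W_{xyy'y''}[0]. \tag{3.5}
$$

Equations (3.2) and (3.4) give $c\le u\le C$. The perfect crystal thus has a classical critical point at $\bar K=0$, in agreement with Ref. [8].

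These arguments, and all those below, also apply when $\varphi_x$ is a finite block of ferromagnetically coupled spins. Such blocks approximate a quartic Landau weight arbitrarily well [17].

## IV. A Single Dislocation

Let $k$ be the field $\psi_d$ of one dislocation at the origin, and put $\kappa(x)=(1+|x|)^{-1}$. The function $k$ is a smoothed derivative of the periodic Green function. It is odd and satisfies

$$
|\nabla^mk|\le C\kappa^{m+1},\qquad m=0,1,2. \tag{4.1}
$$

The kernel $W_{xy}[0]$ is even in $x-y$ and has zero sum, so it acts as a second difference. The third derivative of $W$ vanishes at zero because $W$ is even. Hence any field obeying (4.1) satisfies

$$
|W_x[\psi]|\le C\kappa(x)^3. \tag{4.2}
$$

The self-energy $w=W[k]$ is therefore bounded as $A\to\infty$. By symmetry it is the same for all six Burgers vectors. We define

$$
z=e^{-E_c-w},\qquad n=6z,\qquad \varepsilon=\tfrac12nb^2 . \tag{4.3}
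$$

We next determine how a dislocation responds to a slowly varying background. Write $a_x[\psi]=\frac u2\psi_x^2+\tilde a_x[\psi]$. We say that a field has *size $\Omega$ at $x$* if, for all $y$,

$$
|\psi_y|\le\Omega(1+|y-x|),\qquad|\psi_y-\psi_x|\le\Omega^2(1+|y-x|)^3 .
$$

If $\psi$ has size $\Omega$ and $\psi'$ has size $\Omega'\le\Omega$, then

$$
|\tilde a_x[\psi+\psi']-\tilde a_x[\psi]|\le C\Omega^2\Omega'. \tag{4.4}
$$

To see this, note that the derivative of $\tilde a_x$ along $\psi'$ is $\sum W_{xyy'}[\psi]\psi'_{y'}-u\psi_x\psi'_x$. Expanding $W_{xyy'}$ about zero turns this into

$$
\sum W_{xyy'y''}[0]\,(\psi'_{y'}\psi_{y''}-\psi'_x\psi_x)+O(\Omega^2\Omega').
$$

The first term is also $O(\Omega^2\Omega')$ by (3.2), and integration from $\psi$ to $\psi+\psi'$ gives (4.4).

Since $k$ has size $C\kappa(x)$, we have $a_x[k]=\frac u2k_x^2+O(\kappa^3)$. Independent dislocations therefore increase the coefficient of $\psi_0^2/2$ by

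$$
\Sigma\equiv n\sum_xa_x[k]=\varepsilon\left[\frac{u}{2A}\sum_{0<|q|\le1}\frac1{q^2}+\tau_0\right]. \tag{4.5}
$$

This equation defines the core constant $\tau_0$, which is bounded as $A\to\infty$.

## V. Many Dislocations

Fix $L>0$ and a real number $\tau$. We let $z\to0$ with

$$
A=\frac{L^2}{\varepsilon^2},\qquad \bar K=\varepsilon\left[\tau-\tau_0-\frac u{4\pi}\ln\frac1\varepsilon\right], \tag{5.1}
$$

while $\mu,B,g,J$ tend to a point at which $\bar K=0$. The coupling $u$ then converges, being a summable cumulant of the disordered Ising model. We write $\ell=\ln(1/z)$. From now on, constants may depend on $L$, $\tau$ and the sources introduced next.

Let $F,H_1,H_2$ be trigonometric polynomials on the rescaled torus of area $L^2$. We introduce an imposed incompatible strain $f(x)=\varepsilon^{1/2}F(\varepsilon x)$ and sources $h_{1,2}(x)=\varepsilon^{3/2}H_{1,2}(\varepsilon x)$. Put $\psi_0=\varepsilon^{1/2}\phi_0$ and $\Psi=\psi+f$. Let $\mathbb E$ denote the average over an ideal gas with activity $z$ per site and Burgers vector. Up to a constant factor, the partition function is

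$$
Z(F,H_1,H_2)=\int d\phi_0\,\mathbb E\,e^{-U},\qquad U=W[\Psi]-wN+\frac{\bar K}2\|\Psi\|^2-S, \tag{5.2}
$$

where $S=(h_1,\psi)+(h_2,\theta_d)$.

To define the limiting theory, let $\phi_M$ be $\phi_0$ plus the modes $0<|p|\le M$ of a free field of unit stiffness. These modes have total variance $v_M=L^{-2}\sum_{0<|p|\le M}p^{-2}$. With $\Phi=\phi_M+F$, set

$$
V_M=\int\left[\frac u{4!}\left(\Phi^4-6v_M\Phi^2+3v_M^2\right)+\frac{\tau_L}2\left(\Phi^2-v_M\right)\right], \tag{5.3}
$$

$$
{\cal Z}(F,H_1)=\lim_{M\to\infty}\int d\phi_0\left\langle e^{-V_M+\int H_1\phi_M}\right\rangle_{\rm free}. \tag{5.4}
$$

Here $\tau_L=\tau+\frac u2\lim_M(v_M-\frac1{2\pi}\ln M)$. The total coefficient of $\Phi^2/2$ is then $\tau-\frac u{4\pi}\ln M+o(1)$ for every $L$. By E. Nelson's construction [18], the limit (5.4) exists and is positive, and the convergence is locally uniform in the parameters for $u>0$.

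Our main result is that

$$
\boxed{\;\lim_{z\to0}\frac{Z(F,H_1,H_2)}{Z(0,0,0)}=\frac{{\cal Z}(F,H_1)}{{\cal Z}(0,0)}\,\exp\left[\frac12\int H_2(-\nabla^2)^{-1}H_2\right]\;} \tag{5.5}
$$

for every $L$ and $\tau$. The inverse Laplacian acts on the nonzero modes. The convergence is uniform on bounded sets of sources of fixed degree. No assumption is made that $u$ or $g$ is small.

The proof has three steps. We call an event *negligible* if its ideal-gas probability is at most $\exp(-z^{-c})$.

The first step is a stability estimate, proved in Appendix A:

$$
\mathbb E\,e^{-2U}\le e^{C\ell^2-\phi_0^2},\qquad Z\ge e^{-C\ell^2}. \tag{5.6}
$$

By the Schwarz inequality we may therefore restrict to $|\phi_0|\le\ell^2$ and discard a negligible event for each $\phi_0$. This shows in particular that dense aggregates of dislocations, which Ref. [8] excludes by assumption, do not contribute.

The second step separates the cores from the long waves. Link two dislocations if their distance is at most $R=z^{-1/4}$, and call the connected components *clusters*. Let $X$ record all positions, together with the Burgers vectors up to one overall sign $s_\alpha$ for each cluster $\alpha$. In the ideal gas these signs are independent and unbiased given $X$. Let $\bar U(X)$ be the average of $U$ over the signs when $\phi_0$ and all sources vanish. By Jensen's inequality and (5.6), $\mathbb Ee^{-2\bar U}\le e^{C\ell^2}$.

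Set $M=z^{-1/100}$. Appendix B shows that, outside a negligible event,

$$
U=\bar U(X)+V_M-S+O(M^{-1/4}). \tag{5.7}
$$

Here $V_M$ is evaluated on the modes $|q|\le\varepsilon M$ of $\varepsilon^{-1/2}\Psi$. Its coefficient $\tau_L$ is replaced by $(\bar K+\Sigma)/\varepsilon$, which tends to $\tau_L$ by (4.5) and (5.1). The strong interactions within clusters are contained in $\bar U$, which we will not need to evaluate.

The third step replaces the long waves by Gaussian variables. Let $\xi$ list the real and imaginary parts of $(\varepsilon A/2)^{-1/2}\hat b(q)$ for $0<|q|\le\varepsilon M$, taking one of each pair $\pm q$. This vector has $O(M^2)$ components and unit covariance. Together with $\phi_0$ it determines $V_M-S$.

Given $X$, we have $\xi=\sum_\alpha s_\alpha\xi_\alpha$. Each dislocation contributes $O(z^{1/2})$ to each component. The cluster-size bound of Appendix B, with (B2) and (B5), shows that outside a negligible set of $X$,

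$$
N\le C/z,\qquad|\xi_\alpha|\le M^2z^{1/2},\qquad\Big|\sum_\alpha\xi_\alpha^a\xi_\alpha^{a'}-\delta_{aa'}\Big|\le Mz^{1/2}. \tag{5.8}
$$

The event $|\xi|>M^2$ is also negligible.

Let $\tilde V$ be $V_M$ composed with a smooth map of $\xi$ that is the identity for $|\xi|\le M^2$, has range in $|\xi|\le2M^2$, and has bounded derivatives. The first three derivatives of $\tilde V-S$ are then at most $M^7$. From (5.3), both $V_M$ and $\tilde V$ exceed $c\phi_0^4-C\ell^2$. Moreover $\mathbb Ee^{4S}\le e^{C\ell^2}$, as shown in Appendix A. By Hölder's inequality, negligible events can thus also be inserted into or removed from $\mathbb Ee^{-\bar U-\tilde V+S}$.

Now fix $X$ satisfying (5.8), and replace the signs one at a time by standard Gaussian variables, following Lindeberg's method [19]. As a function of one amplitude $t$, the weight $Y(t)=e^{-\tilde V+S}$ obeys

$$
|Y'''(t)|\le C\delta^3e^{\delta|t|}Y(0),\qquad\delta=M^9z^{1/2}.
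$$

A sign and a Gaussian have the same first two moments. Each replacement therefore multiplies the average by $1+O(\delta^3)$, and all of them together multiply it by $1+O(M^{27}z^{1/2})$.

Next interpolate linearly between the resulting Gaussian covariance and the identity. By Gaussian integration by parts, the logarithm of the average changes by at most $CM^4\cdot Mz^{1/2}\cdot M^{14}$. Both errors vanish as $z\to0$.

For standard Gaussian $\xi$, the lower bound on $V_M$ and $\tilde V$ lets us undo the truncations of $\xi$ and $\phi_0$. By (2.2), $\psi_d$ and $\theta_d$ involve the transverse and longitudinal parts of $\hat b$ respectively. They are now independent free fields with cutoff. Hence

$$
Z=[1+o(1)]\;\mathbb E\big[e^{-\bar U};\,(5.8)\text{ holds}\big]\;{\cal Z}(F,H_1)\,e^{\frac12\int H_2(-\nabla^2)^{-1}H_2}.
$$

The expectation does not depend on the sources and cancels in the ratio. This proves (5.5).

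## VI. The Hexatic Critical Point

By (2.3) and (2.6), sources of order $\varepsilon^{3/2}$ for $\varphi$ and for $\delta\rho/\rho=-e$ act as sources for $\psi$, multiplied by $2B/g$ and $2$ respectively. They also shift $F$ by $O(\varepsilon)$, and the white-noise terms give factors $e^{O(\varepsilon)}$. Neither effect survives in the limit.

Equation (5.5) therefore implies that

$$
\varepsilon^{-1/2}\,\frac{\delta\rho}{2\rho}\qquad\text{and}\qquad\varepsilon^{-1/2}\,\frac{g\varphi}{2B}
$$

converge to the same $\phi^4$ field $\phi$, while $\varepsilon^{-1/2}\theta$ converges to an independent free field. The convergence holds in distribution, with all moments, for any finite set of Fourier modes. This is the meaning of (1.1), in which $K_A=1/\varepsilon$. The event $|N/nA-1|>z^{1/4}$ is negligible, so $n$ is the actual dislocation density.

The limiting state relaxes stress as a fluid does. Take $H_1$ uniform and $F$ of zero mean. A shift of $\phi$ in (5.4) gives

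$$
\frac{{\cal Z}(F,H_1)}{{\cal Z}(0,H_1)}=e^{-\frac12\int|\nabla F|^2}\left\langle e^{\int\nabla\phi\cdot\nabla F}\right\rangle\ge e^{-\frac12\int|\nabla F|^2}, \tag{6.1}
$$

where the last step uses Jensen's inequality and translation invariance. An incompatible strain $f$ thus costs at most $\frac12K_A\int|\nabla f|^2$. In a solid the cost is proportional to $\int f^2$. The wavevector-dependent Young's modulus is at most $K_Aq^2$, while the bond angle has stiffness $K_A$. These are the elastic properties of a hexatic, and they hold for every $\tau$.

Because $\theta$ is free and independent of the density, it has no instability at finite wavevector. The modulated hexatic proposed in Ref. [8] is absent in this limit. There is also a symmetry reason for this. The proposed instability comes from a coupling $\nabla\theta\cdot\nabla\varphi$, which changes sign under reflection and so requires a chiral system.

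The equality of the two gradient coefficients in (1.1) gives a test with no adjustable parameter. The $\phi^4$ measure has a square-integrable density with respect to a free measure, so its high modes are asymptotically free. Taking $z\to0$ and then $q/\varepsilon\to\infty$, the structure factors of $\delta\rho/\rho$ and $\theta$ satisfy

$$
S_\rho(q)\simeq4S_\theta(q)\simeq\frac{2nb^2}{q^2}. \tag{6.2}
$$

Finally, we use known properties of the $\phi^4$ theory on the plane. It has one phase for large $\tau$ and two coexisting phases for sufficiently negative $\tau$ [18,20]. Here the two phases are hexatics of different density. If the theory is normal ordered with respect to its own mass parameter $m$, then $\tau=m^2+\frac u{8\pi}\ln m^2$. The transition occurs at a universal value $f_c$ of $u/6m^2$, numerically $f_c\approx11.09$ [21]. Equation (5.1) then gives

$$
\bar K_c=\varepsilon\left[\frac u{6f_c}-\tau_0-\frac u{8\pi}\ln\frac{6f_c}{u\varepsilon^2}\right]\simeq-\frac{u\,nb^2}{8\pi}\ln\frac1n . \tag{6.3}
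$$

This point lies inside the coexistence region of the perfect crystal, where a quadratic expansion about the critical density is unstable.

The only dimensionless parameter of the planar theory at zero field is $(\tau-\tau_c)/u$. The crossover away from classical behavior therefore occurs at

$$
|\bar K-\bar K_c|\sim u\,nb^2,\qquad\delta\rho/\rho\sim b\sqrt n , \tag{6.4}
$$

on lengths of order $1/(nb^2\sqrt u)$. For small $n$ this is a small part of the hexatic pocket $\bar Kb^2<16\pi$ of Ref. [8]. A sample must contain of order $1/(unb^4)$ dislocations to display it.

Equation (5.5) is proved for every finite $L$. Equations (6.3) and (6.4) refer to taking $z\to0$ first and $L\to\infty$ afterwards, and we have not proved that these limits commute. That the planar $\phi^4$ transition has Ising exponents is the standard universality statement, which we do not rederive. We also do not treat the outer boundary of the pocket. The model (2.1) has harmonic bare elasticity and no free disclinations; the latter restriction is consistent with $K_A\gg72/\pi$ [7].

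## Appendix A: Stability Bounds

We write $k_i$ for the field of dislocation $i$, and set $\kappa_i(x)=\kappa(x-x_i)$, $\kappa_{ij}=\kappa(x_i-x_j)$ and $\bar\psi=\psi_0+f$.

**Upper bound.** Put

$$
\gamma_i=z+\sum_{j\ne i}\kappa_{ij}^2,\qquad d_i=\gamma_i^{-1/2}/10 .
$$

If $d_i\ge1$, let $\eta_i$ be $k_i$ multiplied by a smooth radial cutoff that falls from one to zero between distances $d_i/2$ and $d_i$. Let $D_i$ be the disc of radius $2d_i$ about $x_i$. Every other dislocation is at least $9d_i$ away, so these discs are disjoint. If $d_i<1$, set $\eta_i=0$ and $D_i=\emptyset$. We apply (3.4) with $\eta=\sum_i\eta_i$ and $\zeta=\Psi-\eta$.

By (4.2), $|W[\eta_i]-w|\le C\min(1,\gamma_i)$. Add the $\eta_i$ one at a time. By (3.2), each addition violates the additivity of $W$ by at most $Ce^{-cd_i}$. The same bound holds for $W_x$, summed in absolute value over $x$, and for the part of $W_x[\eta_i]$ outside $D_i$. Therefore

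$$
W[\eta]\ge wN-C\sum_i\min(1,\gamma_i),\qquad W_x[\eta]=\sum_iW_x[\eta_i]\,1_{D_i}(x)+E_x,
$$

where $|E_x|\le C$ and $\sum_x|E_x|\le C\sum_i\min(1,\gamma_i)$. We absorb the error by using $|E_x\zeta_x|\le\frac c2\min(\zeta_x^2,\zeta_x^4)+C|E_x|$.

On $D_i$ we have $|\nabla\zeta|\le C\gamma_i$ by (4.1). The function $W_x[\eta_i]$ is odd about $x_i$, so we may subtract $\zeta(x_i)$ when pairing it with $\zeta$. Equation (4.2) then gives

$$
\Big|\sum_{x\in D_i}W_x[\eta_i]\zeta_x\Big|\le C\gamma_i\sum_{x\in D_i}\kappa_i^2\le C\min(1,\ell\gamma_i).
$$

We also have $|\bar K|\le Cz\ell$ and $\|\eta\|^2\le C\ell N$. For any fixed $C'$ and small $z$, $\min(\zeta^2,\zeta^4)\ge C'z\ell\zeta^2-Cz^2\ell^2$. Collecting these bounds, for every configuration,

$$
U\ge z\ell\|\zeta\|^2-C\ell^2(1+zN)-C\sum_i\min\Big(1,\ell\sum_{j\ne i}\kappa_{ij}^2\Big)-S. \tag{A1}
$$

Since $\eta$ and $\psi_d$ have zero mean, the first term is at least $c\ell\phi_0^2-C\ell$. For fixed $\sigma>0$, $\mathbb Ee^{\sigma z\ell^2N}\le e^{C\ell^2}$. The source term $S$ is $O(|\phi_0|)$ plus one term per dislocation, each $O(z^{1/2})$ and odd in $\vec b_i$. Hence $\mathbb Ee^{\sigma S}\le e^{C(1+|\phi_0|)}$.

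For the remaining sum, join each pair $i,j$ independently with probability $1-e^{-\ell\kappa_{ij}^2}$. Let $N'$ be the number of nonisolated vertices. Since $\min(1,t)\le2(1-e^{-t})$, the sum is at most twice the conditional mean of $N'$. By Jensen's inequality it suffices to bound exponential moments of $N'$.

The quantity $e^{\sigma N'}$ is at most the sum of $e^{\sigma\times(\text{number of vertices})}$ over all subforests without isolated vertices. Cayley's formula and $\ell\sum_x\kappa^2\le C\ell^2$ give

$$
\ln\mathbb Ee^{\sigma N'}\le A\sum_{m\ge2}\frac{m^{m-2}}{m!}(ne^\sigma)^m(C\ell^2)^{m-1}\le C\ell^2 .
$$

Hölder's inequality applied to (A1) now gives the first part of (5.6).

**Lower bound.** Take $|\phi_0|\le1$. For any single-dislocation field $k$,

$$
\frac{W[\Psi+k]+W[\Psi-k]}2-W[\Psi]-w=\frac12\int_{-1}^1(1-|t|)\big(D^2W[tk+\Psi]-D^2W[tk]\big)(k,k)\,dt .
$$

The term linear in $\Psi$ is odd in $t$ and drops out. By (3.2), the mean of the remainder is at most $C\|k\|^2\max_x\mathbb E\Psi_x^2\le Cz\ell^2$, at any activity up to $z$.

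Summed over the $6A$ choices of $k$, this mean is the derivative of $\mathbb E(W-wN)$ with respect to the activity. At zero activity, $W[\bar\psi]\le C$ by (3.3). Thus $\mathbb E(W-wN)\le C\ell^2$. The other terms of $U$ have mean at most $C\ell^2$, and Jensen's inequality gives the second part of (5.6).

## Appendix B: Reduction to Long Waves

Throughout this Appendix $|\phi_0|\le\ell^2$. We write $Y\prec y$ if $(\mathbb E|Y/y|^p)^{1/p}\le(p\ell)^C$ for all $p\ge2$. This is a moment version of the stochastic domination used in random matrix theory. The relation is preserved by products and by maxima over $z^{-O(1)}$ choices, so the bounds below hold simultaneously at all sites. If $Y\prec y$, the event $|Y|>z^{-\delta}y$ is negligible for each fixed $\delta>0$.

### 1. Moment estimates

Let ${\cal F}\ge0$ be a function of $m$ dislocations. For $I\subset\{1,\dots,m\}$, define $E_I$ by summing ${\cal F}$ over the arguments outside $I$, with weight $z$ each, and maximizing over those in $I$. Then

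$$
\sum_{\rm distinct}{\cal F}(i_1,\dots,i_m)\prec\max_IE_I. \tag{B1}
$$

This is a simple form of the Kim–Vu bound [22]. In the $p$th moment, each argument of a new factor either is summed freely or coincides with one of at most $mp$ earlier points. The moment is therefore at most $[\sum_I(mp)^{|I|}E_I]^p$.

We also use three standard inequalities [23]. Bernstein's inequality for a Poisson sum gives

$$
\sum_i{\cal F}(i)-z\sum_{x,\vec b}{\cal F}\prec\max|{\cal F}|+\Big(z\sum_{x,\vec b}{\cal F}^2\Big)^{1/2}. \tag{B2}
$$

By Bonami's inequality, a polynomial of degree at most four in the signs is $\prec$ its root mean square over the signs. Finally, let $\nabla_\alpha Y$ be half the difference between the values of $Y$ at $s_\alpha=\pm1$, and let $\mathbb E_s$ average over signs. The moment form of the Efron–Stein inequality is

$$
\|Y-\mathbb E_sY\|_p\le C\sqrt p\,\Big\|\Big(\sum_\alpha|\nabla_\alpha Y|^2\Big)^{1/2}\Big\|_p. \tag{B3}
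$$

If $Y$ is even under reversal of all signs, each $\nabla_\alpha Y$ has zero mean. Applying (B3) to these and to the length of the gradient then gives the same bound with $Cp$ and $\sum_{\alpha\ne\alpha'}|\nabla_\alpha\nabla_{\alpha'}Y|^2$ on the right.

A count of spanning trees shows that a given dislocation belongs to a cluster of size at least $m$ with probability at most $(CzR^2)^{m-1}$. All cluster sizes are thus $\prec1$. Let a star restrict a sum to dislocations in clusters of size two or more. Since $zR^2=R^{-2}$, Eq. (B1) gives $N\prec z^{-1}$ and

$$
\sum_l\kappa_l(x)\prec1,\qquad\sum_{i\ne j}\kappa_{ij}^2\prec1,\qquad\sum_l\min\left(\kappa_l(x),\tfrac2R\right)^2\prec R^{-2}, \tag{B4}
$$

$$
{\sum_l}^*1\prec R^2,\qquad{\sum_l}^*\min\left(\kappa_l(x),\tfrac1R\right)\prec R^{-1},\qquad{\sum_i}^*\sum_{j:\,|x_i-x_j|>R}\kappa_{ij}^2\prec R^{-2}. \tag{B5}
$$

For (B5), one includes a neighbor within distance $R$ as an extra argument of ${\cal F}$.

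The triangle inequality gives $\kappa(x)\kappa(y)\le\kappa(x-y)[\kappa(x)+\kappa(y)]$. Together with $\sum_x\kappa_i\kappa_j\le C\ell$, this yields

$$
\sum_x\kappa_i\kappa_l^2\le C\ell\kappa_{il},\qquad\sum_x\kappa_i\kappa_j\kappa_l^2\le C\ell\kappa_{il}\kappa_{jl}\le C\ell\kappa_{ij}(\kappa_{il}+\kappa_{jl}). \tag{B6}
$$

Note also that $z\le C\kappa_{ij}$, since the sample has diameter $O(1/z)$.

### 2. Replacing $W$ by a polynomial

Let $s_\alpha\psi_\alpha$ be the field of cluster $\alpha$. We allow general amplitudes, $\Psi=t_0\bar\psi+\sum_\alpha t_\alpha\psi_\alpha$, and define ordered powers by

$$
\sum_m\frac{\sigma^m}{m!}:\!\Psi^m\!:\;=e^{\sigma t_0\bar\psi}\prod_\alpha(1+\sigma t_\alpha\psi_\alpha). \tag{B7}
$$

These are linear in each $t_\alpha$. For example, $:\!\Psi^2\!:\,=\Psi^2-\sum_\alpha t_\alpha^2\psi_\alpha^2$. We estimate the second derivatives of

$$
\Delta=W[\Psi]-\sum_x\left[\frac u{4!}:\!\Psi^4\!:+\frac\Sigma2:\!\Psi^2\!:\right].
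$$

It suffices to take $0\le t_0\le1$ and $t_\alpha=s_\alpha$, except for at most two clusters whose amplitudes lie in $[-1,1]$.

Put $\Omega^2(x)=z+\sum_l\kappa_l^2(x)$. Define $\Omega'$ in the same way, but omit the cluster nearest to $x$. All the remaining dislocations are farther than $R/2$ from $x$, so $\Omega'\prec1/R$ by (B4).

The field of the nearest cluster has size $\prec\Omega$ at $x$. The rest of $\Psi$ has size $\prec\Omega'$: its values are controlled by Bonami's inequality, and its differences by (4.1). By (4.4), $\tilde a_x[\Psi]$ differs from its value for the nearest cluster alone by an amount $\prec\Omega^2\Omega'$. The values of $\tilde a_x$ for the other clusters, taken separately, sum to $\prec\Omega'^3$. Hence

$$
a_x[\Psi]=\frac u2:\!\Psi_x^2\!:+\sum_\beta a_x[t_\beta\psi_\beta]+{\cal E}_x,\qquad{\cal E}_x\prec\Omega^2(x)/R .
$$

Let $\zeta,\zeta'$ be the fields of two different clusters, or let one or both be $\bar\psi$. By (3.3), the corresponding second derivative of $\Delta$ is

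$$
\sum_x\zeta_x\zeta'_x\Big\{\sum_\beta a_x[t_\beta\psi_\beta]-\Sigma+{\cal E}_x\Big\}+\frac{G^2}2\sum_{x,y}\Gamma_{xy}(\zeta_x-\zeta_y)(\zeta'_x-\zeta'_y). \tag{B8}
$$

A difference $\nabla_\alpha$ is the average of $\partial/\partial t_\alpha$ over $[-1,1]$. There are three cases.

*Two clusters.* We have $a_x[t_\beta\psi_\beta]\prec\sum_{l\in\beta}\kappa_l^2$, so the braces in (B8) are $\prec\Omega^2$. By (B4) and (B6), expression (B8) is $\prec\sum_{i\in\alpha,j\in\alpha'}\kappa_{ij}$. By (B5), the squares of these entries sum to $\prec R^{-2}$ over pairs in which at least one cluster has several members.

If the clusters are single dislocations $i$ and $j$, then $\kappa_{ij}\le1/R$. Each contribution to (B8) is then $\prec\kappa_{ij}/R$, for the following reasons.

(a) The gradient term is $\prec\kappa_{ij}^2$, and the term in ${\cal E}$ is $\prec\kappa_{ij}/R$, by (B4) and (B6).

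(b) For $\beta=\{i\}$, the function $k_i\,a[tk_i]$ is odd about $x_i$ and bounded by $C\kappa_i^3$. We may subtract $k_j(x_i)$ from $k_j(x)$. By (4.1), $|k_j(x)-k_j(x_i)|\le C\kappa_{ij}\kappa_j(x)/\kappa_i(x)$. The result is $\prec\kappa_{ij}^2$. The same holds for $\beta=\{j\}$.

(c) For every other $\beta$, replace $a[s_\beta\psi_\beta]$ by $\sum_{l\in\beta}a[k_l]$. This is exact for single dislocations, since $a$ is even. The total error is $\prec\kappa_{ij}\sum_l^*(\kappa_{il}+\kappa_{jl})\prec\kappa_{ij}/R$.

(d) What remains of the sum over $\beta$ is the Poisson sum of $\sum_xk_ik_ja_x[k_l]$ over dislocations farther than $R$ from both $x_i$ and $x_j$. Apply (B2) for each fixed pair of sites and Burgers vectors. The fluctuation is $\prec\kappa_{ij}(R^{-1}+z^{1/2})$. By (4.5), the mean cancels the term in $\Sigma$, apart from a contribution $\prec zR\kappa_{ij}$ of the excluded discs.

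Using (B4), we conclude that $\sum_{\alpha\ne\alpha'}|\nabla_\alpha\nabla_{\alpha'}\Delta|^2\prec R^{-2}$.

*One cluster and the background.* Here $|\bar\psi|\prec z^{1/2}$ and $|\nabla\bar\psi|\le Cz^{3/2}$. The first inequality in (B6) shows that (B8) is $\prec z^{1/2}$. Clusters with several members therefore contribute $\prec R^2z=R^{-2}$ to the sum of squares.

For a single dislocation, the gradient term and the term (b) are $\prec z^{3/2}$. The term in ${\cal E}$ and the terms (c) and (d) are $\prec z^{1/2}/R$. Since $N\prec z^{-1}$, we obtain $\sum_\alpha|\nabla_\alpha\partial_{t_0}\Delta|^2\prec R^{-2}$.

*The background twice.* The gradient term is $O(z)$, and the term in ${\cal E}$ is $\prec z\sum_x\Omega^2/R\prec1/R$. Step (c) costs $\prec zR^2$. The Poisson sum in step (d) now runs over all dislocations and fluctuates by $\prec z^{1/2}$. Hence $\partial_{t_0}^2\Delta\prec1/R$.

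At $t_0=0$, $\Delta$ is even in the signs and $\partial_{t_0}\Delta$ is odd. By (B3), both $\Delta-\mathbb E_s\Delta$ and $\partial_{t_0}\Delta$ are $\prec1/R$ there. Ordered powers have zero sign average at $t_0=0$, and $\Psi^2-:\!\Psi^2\!:$ depends only on $X$. Taylor's formula in $t_0$ now gives

$$
U+S-\bar U-{\cal P}\prec R^{-1},\qquad{\cal P}=\sum_x\left[\frac u{4!}:\!\Psi^4\!:+\frac{\bar K+\Sigma}2:\!\Psi^2\!:\right]. \tag{B9}
$$

### 3. Removing the short waves

A superscript $M$ denotes projection onto $|q|\le\varepsilon M$, so that $|k^M|\le CMz$. Let ${\cal P}^M$ be ${\cal P}$ formed from the projected fields. The difference ${\cal P}-{\cal P}^M$ has terms of degree $m=1,\dots,4$ in the signs. Each coefficient is a sum, over one dislocation from each of $m$ distinct clusters, of

$$
T(i_1,\dots,i_m)=\sum_x\omega_m(x)\Big[\prod_ak_{i_a}(x)-\prod_ak^M_{i_a}(x)\Big].
$$

Here $\omega_m$ is deterministic and $\omega_m\prec z^{(4-m)/2}$. We apply (B1) to $T^2$, restricted to arguments whose mutual distances exceed $R$.

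Let $Q$ and $Q^M$ be the ideal-gas covariances of $\psi_d$ and $\psi_d^M$. Both are $O(z\ell)$. Parseval's identity gives $\|Q-Q^M\|\le C/M$, and hence $\sum_x|Q-Q^M|\le C/(zM)$. With no argument fixed,

$$
E_\emptyset\le\sum_{x,y}\omega_m(x)\omega_m(y)\left[Q(x-y)^m-Q^M(x-y)^m\right]\prec z^{4-m}z^{m-1}\frac{A}{zM}\le\frac CM .
$$

With $\nu\ge1$ arguments fixed,

$$
E_I\prec z^{4-\nu}\Big[\max\Big(\sum_x\prod_{a\in I}\kappa_{i_a}\Big)^2+A^2(Mz)^{2\nu}\Big].
$$

The inner sum is $\prec z^{-1},\,1,\,1,\,R^{-2}$ for $\nu=1,2,3,4$ respectively. So $E_I\prec M^2z$ in every case. Since cluster sizes are $\prec1$, Bonami's inequality gives

$$
{\cal P}-{\cal P}^M\prec M^{-1/2}. \tag{B10}
$$

Finally, let $p_m=\sum_\alpha(s_\alpha\psi^M_\alpha)^m$. For the projected field, (B7) gives

$$
:\!\Psi^2\!:\,=\Psi^2-p_2,\qquad:\!\Psi^4\!:\,=\Psi^4-6p_2\Psi^2+3p_2^2+8p_3\Psi-6p_4 .
$$

By (B2) and (B5), $p_2-\varepsilon v_M\prec M^2z^{3/2}$. It follows that $p_3\prec Mz^2$, $p_4\prec M^2z^3$ and $\Psi^M\prec z^{1/2}$. Lattice sums of these long waves equal the corresponding integrals. Summing over the $O(z^{-2})$ sites therefore gives ${\cal P}^M-V_M\prec M^2z^{1/2}$. Together with (B9) and (B10), this proves (5.7).
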